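\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\reach}{\rightsquigarrow}
\newcommand{\mypara}[1]{\medskip\noindent{\bf #1}}

\title{A Simple Combinatorial Approximation for\\
Directed Steiner Forest in Planar Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Directed Steiner Forest (DSF) we are given a digraph with edge costs and
$k$ pairs of vertices, and we seek a cheapest subgraph in which the first
vertex of each pair can reach the second. Chekuri and Jain gave an
$O(\log^6 k)$-approximation for planar digraphs. Their algorithm finds
junction trees by solving a linear program, bucketing the solution, and
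invoking an LP-rounding theorem for planar Directed Steiner Tree.

We give a short proof that needs none of these three steps and improves the
ratio to $O(\log^5 k)$. The only result used without proof is the classical
three-path separator lemma for planar graphs.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Network design problems ask for a cheap subgraph that meets given connectivity
requirements. One of the most basic is \emph{Directed Steiner Forest} (DSF).
An instance consists of a digraph $G=(V,E)$, costs $c:E\to\mathbb{Q}_{\ge0}$,
and terminal pairs $D=\{(s_i,t_i)\}_{i\in[k]}$. A solution is a subgraph with a
directed $s_i$-$t_i$ path for every $i$, and its cost is to be minimized. When
all the sources $s_i$ coincide, the problem is called \emph{Directed Steiner
Tree} (DST).

In general digraphs, DSF has no polylogarithmic approximation under standard
complexity assumptions \cite{DK99}. Planarity changes this. Friggstad and
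Mousavi \cite{FM23} found an $O(\log k)$-approximation for planar DST, and
Chekuri and Jain \cite{CJ25} then found an $O(\log^6k)$-approximation for
planar DSF. We give a simpler proof of the latter theorem, and save a
logarithmic factor along the way.

\begin{theorem}
\label{thm:main}
Directed Steiner Forest with $k$ terminal pairs has a deterministic
polynomial-time $O(\log^5 k)$-approximation in planar digraphs.
\end{theorem}

As in \cite{CJ25}, costs on vertices can also be handled; see
Remark~\ref{rem:nodes}.

\subsection{Technical Overview and Outline}

We keep the junction tree framework of \cite{CJ25}. A junction tree connects
some of the pairs through one common vertex, and its density is its cost per
pair. Theorem~\ref{thm:main} follows by greedy covering
(Section~\ref{sec:main}) once we know that a junction tree of low density
exists and that one can be found. Throughout, $\opt$ is the optimum cost and
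\[
  h=\lfloor\log_2k\rfloor+1,\qquad\text{so that } k<2^h .
\]

\begin{theorem}
\label{thm:existence}
Every planar DSF instance has a junction tree of density at most
$18h^2\cdot\opt/k$.
\end{theorem}

Up to the constant, this bound is due to Chekuri and Jain. The proof in
Section~\ref{sec:existence} shortens theirs and uses the same ingredients:
Thorup's layers, separators, and intervals on a dipath. There are two changes.
We recompute the layers in each recursive call, which removes the reduction to
two-layered digraphs and all contractions from this step. We also assign each
pair its junction by a single arithmetic rule, which replaces the grouping of
intervals and the analysis of how the groups overlap.

\begin{theorem}
\label{thm:algo}
In a planar DSF instance, one can find in polynomial time a junction tree whose
density is at most $48h^2$ times the minimum.
\end{theorem}

The proof, in Section~\ref{sec:algo}, is the main contribution. The
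corresponding step of \cite{CJ25} loses $O(\log^3k)$ and depends on the
LP-rounding theorem of \cite{CJKZZ24}. The LP is there to ensure that the
sources connected to the junction and the sinks connected from it belong to the
same pairs. We replace this machinery by two observations.

The first is that the separator recursion of Friggstad and Mousavi need not
guess the optimum of its subproblems. Fix a price $\pi$ per terminal, and give a
subproblem with terminals $X$ the radius $\pi|X|$. If a competing solution
spends less than $\pi|X|$ on the subproblem, then the radius is large enough. If
it spends more, then we can give up all of $X$ and charge the loss to the
competitor.

The second is that sources and sinks can be matched by trial. Solve the two
sides separately. If at least half of the pairs are served on both sides, we
have a good junction tree. If not, keep only those pairs and try again. There
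are at most $h$ attempts, and each drops only a few pairs of the best junction
tree, so some attempt must succeed.

\subsection{Related Work}

\mypara{DSF and junction schemes.} The ratios $O(k^{1/2+\epsilon})$
\cite{CEGS11} and $O(n^{2/3+\epsilon})$ \cite{BBMRY13} are known for general
digraphs on $n$ vertices. Junction trees are implicit in \cite{CCC99} and were
developed for buy-at-bulk network design in \cite{HKS06,CHKS10}. The greedy
algorithm in that line of work also builds a tree for sources and then one for
sinks, discarding pairs when it fails. It is the closest precedent we know for
our second observation.

\mypara{Planar digraphs.} The layering in Section~\ref{sec:separator}, and the
use of the first vertex reachable on a dipath, come from Thorup's reachability
oracle \cite{Tho04}. The rule in Section~\ref{sec:onepath} is the standard
two-hop shortcutting of a path, which was combined with path separators in work
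on transitive-closure spanners \cite{BGJRW12}. The recursion in
Section~\ref{sec:rooted}, which prunes to a ball, buys a separator and contracts
it, is that of \cite{FM23}. Only the choice of radius and the analysis differ.
Chekuri et al.\ \cite{CJKZZ24} ran the same recursion with a radius derived from
an LP solution, obtaining an $O(\log^2k)$ integrality gap for planar DST.

\mypara{Length constraints.} The theorem of \cite{CJ25} has recently been
extended to length-constrained DSF by Chekuri and Jain \cite{CJ26} and by
Hershkowitz, Huang, Jain and Korimilli \cite{HHJK26}. Both extensions have an
$O(\log^6k)$ factor in the cost, and both find junction trees through an
LP-based single-source algorithm.

\subsection{Definitions and Notation}

We write $u\reach v$ if the digraph under discussion has a directed path
(dipath) from $u$ to $v$, possibly with no edges. Two vertices are
\emph{comparable} if one can reach the other. Components are weakly connected
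components. Parallel edges are allowed, and different pairs may share
endpoints. We assume that $s_i\reach t_i$ in $G$ for all $i$.

\begin{definition}
A \emph{junction tree} is a subgraph $J$ together with a root $r$ and a nonempty
set $D_J\subseteq D$, such that $s_i\reach r\reach t_i$ in $J$ for each pair in
$D_J$. Its \emph{density} is $c(J)/|D_J|$. A \emph{junction cover} of
$D'\subseteq D$ in a subgraph $H$ is a family of junction trees $J\subseteq H$
whose sets $D_J$ partition $D'$. The cost of the cover is $\sum_J c(J)$.
\end{definition}

We use one external result, which we apply to digraphs by ignoring directions.

\begin{lemma}[Lipton and Tarjan \cite{LT79}; Thorup {\cite[Lemma 2.3]{Tho04}}]
\label{lem:sep}
Given a connected planar graph with nonnegative vertex weights and a rooted
spanning tree, one can find in polynomial time three tree paths starting at the
root such that, once their vertices are deleted, every component has at most
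half of the total weight.
\end{lemma}

\section{Existence of a good junction tree}
\label{sec:existence}

We prove Theorem~\ref{thm:existence} by reducing it to the following lemma,
which does not need planarity.

\begin{lemma}
\label{lem:onepath}
Let $Q$ be a dipath in a subgraph $H$ of $G$, and let $D'\subseteq D$. If each
pair in $D'$ has an $s_i$-$t_i$ dipath in $H$ that meets $Q$, then $D'$ has a
junction cover in $H$ of cost at most $2h\cdot c(H)$.
\end{lemma}

\subsection{Reduction to One Path}
\label{sec:separator}

For a dipath $Q$ in $H$, let $H_Q$ be the subgraph of $H$ induced by the
vertices that are comparable in $H$ with some vertex of $Q$. It contains every
dipath of $H$ that meets $Q$.

\begin{lemma}
\label{lem:dipaths}
Let $H$ be a weakly connected planar digraph with nonnegative vertex weights.
There is a family $\mathcal Q$ of dipaths in $H$ such that each vertex lies in
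at most nine of the graphs $H_Q$, $Q\in\mathcal Q$, and deleting the vertices of
these dipaths leaves components of at most half the total weight.
\end{lemma}

\begin{proof}
Pick a vertex $\rho$ and set $U_{-1}=\{\rho\}$. For $j\ge0$, let $U_j$ consist
of the vertices reachable from $U_{j-1}$ if $j$ is even, and of the vertices
that can reach $U_{j-1}$ if $j$ is odd. Then $U_j$ is closed under reachability
in one direction, and $U_{j+1}$ is its closure in the other. So any vertex
comparable with a vertex of $U_j$ lies in $U_{j+1}$. In particular the sets
$U_j$ exhaust $H$. Define the \emph{level} of $v$ as the least $j\geq 0$ with
$v\in U_j$. The levels of comparable vertices differ by at most one.

For $v\ne\rho$ of level $j$, take a dipath with fewest edges from $U_{j-1}$ to
$v$ if $j$ is even, or from $v$ to $U_{j-1}$ if $j$ is odd. Make the neighbor of
$v$ on this dipath its parent. The parent lies in $U_j$ and is one edge closer
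to $U_{j-1}$, so this defines a spanning tree rooted at $\rho$. Along a tree
path from $\rho$, levels never decrease, and the edges within one level all
point the same way. Hence the vertices of any one level on such a path form a
dipath.

Let $\mathcal Q$ consist of these dipaths for the three tree paths given by
Lemma~\ref{lem:sep}. There are at most three per level, and a vertex of level
$j$ can lie in $H_Q$ only if $Q$ has level $j-1$, $j$ or $j+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
We show by induction on $g$ that if a subgraph $H\subseteq G$ connects all pairs
of a set $D'\subseteq D$ with $|D'|<2^g$, then $D'$ has a junction cover in $H$
of cost at most $18gh\cdot c(H)$. The theorem follows by taking $H$ optimal,
$D'=D$ and $g=h$, and choosing the tree of least density in the cover.

If $g=0$ then $D'$ is empty. Let $g\ge1$. By treating components separately, we
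may assume that $H$ is weakly connected. Weight each vertex by the number of
pairs of $D'$ whose source it is, and take $\mathcal Q$ from
Lemma~\ref{lem:dipaths}. Fix an $s_i$-$t_i$ dipath in $H$ for each pair. If it
meets a member of $\mathcal Q$, assign the pair to one such member. Otherwise
assign the pair to the component of $H-\bigcup_{Q\in\mathcal Q}V(Q)$ that
contains its dipath.

Cover the pairs assigned to $Q$ by applying Lemma~\ref{lem:onepath} in $H_Q$.
This costs at most $2h\sum_Q c(H_Q)\le18h\cdot c(H)$ in total. Each component
receives at most $|D'|/2<2^{g-1}$ pairs, and the components are disjoint. By
induction, their pairs can be covered at total cost at most
$18(g-1)h\cdot c(H)$.
\end{proof}

\subsection{Covering the Pairs of One Path}
\label{sec:onepath}

\begin{proof}[Proof of Lemma~\ref{lem:onepath}]
All reachability is in $H$. For each pair, mark one vertex at which its dipath
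meets $Q$. Let $q_1,\dots,q_m$ be the marked vertices in their order on $Q$, so
$m<2^h$. For each pair, the set
\[
  I_i=\{x\in[m]: s_i\reach q_x\reach t_i\}
\]
is a nonempty interval of integers. Let $2^{p_i}$ be the largest power of two
that divides a member of $I_i$, and let $x_i$ be such a member. Then
$0\le p_i<h$. Moreover, $x_i$ is the \emph{only} multiple of $2^{p_i}$ in $I_i$,
since one of any two consecutive multiples is divisible by $2^{p_i+1}$.

Choose a dipath $A_i$ from $s_i$ to $q_{x_i}$ and a dipath $B_i$ from $q_{x_i}$
to $t_i$. For each $x$, the pairs with $x_i=x$, if there are any, form a
junction tree rooted at $q_x$ that consists of their dipaths $A_i$ and $B_i$. It
suffices to show that each vertex $v$, and hence each edge, lies in at most $2h$
of these trees.

Suppose $v\in A_i$, and let $a$ be the least index with $v\reach q_a$. Then
$a\le x_i$ and
\[
  s_i\reach v\reach q_a\reach q_{x_i}\reach t_i,
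\]
so $\{a,\dots,x_i\}\subseteq I_i$. Therefore $x_i$ is the least multiple of
$2^{p_i}$ that is at least $a$. As $a$ depends only on $v$, this leaves at most
$h$ possible values for $x_i$. Symmetrically, if $v\in B_i$ and $b$ is the
greatest index with $q_b\reach v$, then $x_i$ is the greatest multiple of
$2^{p_i}$ that is at most $b$. This gives at most $h$ further values.
\end{proof}

\section{Finding a good junction tree}
\label{sec:algo}

We derive Theorem~\ref{thm:algo} from the following single-source lemma.
Terminals are counted with multiplicity.

\begin{lemma}
\label{lem:rooted}
There is a polynomial-time algorithm $\textsc{Reach}(G,r,X,\pi)$ with the
following guarantee. Given a planar digraph $G$ with nonnegative edge costs, a
root $r$, a multiset $X$ of fewer than $2^g$ terminals, and a price $\pi>0$, it
returns an edge set $F$ such that
\begin{enumerate}
\item[(a)] $c(F)\le 3g\pi|X|$, and
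\item[(b)] for every edge set $H$ of $G$, at most $c(H)/\pi$ terminals are
reachable from $r$ in $H$ but not in $F$.
\end{enumerate}
\end{lemma}

\subsection{Reduction to a Single Source}

For a root $r$ and a price $\pi>0$, the procedure $\textsc{Junction}(r,\pi)$
starts with $Y=D$ and repeats the following round while $Y$ is nonempty.
\begin{enumerate}
\item Run \textsc{Reach} in $G$ on the sinks of the pairs in $Y$ to get $F^+$.
Run it in the reverse of $G$ on their sources to get $F^-$, which we view as a
set of edges of $G$. Both runs use root $r$ and price $\pi$.
\item Let $Y'$ be the set of pairs in $Y$ with $s_i\reach r$ in $F^-$ and
$r\reach t_i$ in $F^+$.
\item If $|Y'|\ge|Y|/2$, return the junction tree $F^-\cup F^+$ with root $r$
and pairs $Y'$. Otherwise replace $Y$ by $Y'$.
\end{enumerate}
The procedure \emph{fails} if $Y$ becomes empty. Since $|D|<2^h$ and each round
that does not return at least halves $Y$, there are at most $h$ rounds.

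\begin{lemma}
\label{lem:junction}
Any junction tree returned by $\textsc{Junction}(r,\pi)$ has density at most
$12h\pi$. If the procedure fails, then every junction tree rooted at $r$ has
density at least $\pi/(2h)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rooted}(a), a returned tree costs at most
$6h\pi|Y|\le12h\pi|Y'|$. Now let $J$ be any junction tree rooted at $r$. A pair
of $D_J$ is dropped in a round only if $F^+$ misses its sink or $F^-$ misses its
source. By Lemma~\ref{lem:rooted}(b), applied to $J$ and to its reverse, each
round drops at most $2c(J)/\pi$ such pairs. A failing run drops all of them
within $h$ rounds, so $|D_J|\le2h\cdot c(J)/\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Let $\lambda$ be the minimum density, and let $\delta$ be the least cost of an
$s_i$-$t_i$ dipath over all $i$. A dipath of cost $\delta$ is itself a junction
tree, and every junction tree costs at least $\delta$. Hence
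$\delta/k\le\lambda\le\delta$. If $\delta=0$, return that dipath.

Otherwise, for $\pi=\delta/k,\,2\delta/k,\,4\delta/k,\dots$, run
$\textsc{Junction}(r,\pi)$ for every vertex $r$, and stop at the first success.
By Lemma~\ref{lem:junction}, we stop no later than the first price that exceeds
$2h\lambda$. This price is at most $4h\lambda$ and is reached after $O(h)$
doublings. The tree found has density at most $12h\cdot4h\lambda=48h^2\lambda$.
\end{proof}

\subsection{The Single-Source Algorithm}
\label{sec:rooted}

If $X$ is empty, $\textsc{Reach}(G,r,X,\pi)$ returns the empty set. Otherwise it
does the following.
\begin{enumerate}
\item Let $B$ be the subgraph induced by the vertices at distance at most
$\pi|X|$ from $r$. Apply Lemma~\ref{lem:sep} to $B$ and a shortest-path out-tree
of $B$ rooted at $r$, weighting each vertex by its multiplicity in $X$. Let $S$
be the union of the three resulting dipaths.
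\item For each component $C$ of $B-V(S)$, let $X_C$ be the multiset of terminals
in $C$. Form $G_C$ from $B[V(S)\cup V(C)]$ by contracting $S$ into $r$ and
deleting loops. Compute $F_C=\textsc{Reach}(G_C,r,X_C,\pi)$.
\item Return $F=E(S)\cup\bigcup_C F_C$, identifying each edge of $G_C$ with the
edge of $G$ it came from.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:rooted}]
Each $G_C$ is a minor of $G$ and so is planar. The graphs $G_C$ are
edge-disjoint, the multisets $X_C$ are disjoint, and $|X_C|\le|X|/2<2^{g-1}$.
Thus the recursion has depth at most $g$, with at most $|X|$ nontrivial calls at
each depth, and it takes polynomial time. We prove (a) and (b) by induction on
$g$. Both are trivial when $X$ is empty, which includes the case $g=0$.

For (a), each of the three dipaths in $S$ costs at most $\pi|X|$, so
\[
  c(F)\le3\pi|X|+\sum_C3(g-1)\pi|X_C|\le3g\pi|X|.
\]

For (b), there is nothing to prove if $c(H)\ge\pi|X|$. So assume
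$c(H)<\pi|X|$. Then every dipath of $H$ that starts at $r$ lies in $B$. Let $t$
be a terminal reachable from $r$ in $H$ but not in $F$. Since $F$ reaches all of
$S$, the terminal $t$ lies in some component $C$. Take an $r$-$t$ dipath in $H$.
After its last vertex in $S$ it stays inside $C$, so $t$ is reachable from the
root of $G_C$ in $H_C=H\cap E(G_C)$.

On the other hand, $t$ is not reachable from that root in $F_C$. Indeed, such a
dipath would correspond to a dipath in $F$ from a vertex of $S$ to $t$, and then
$F$ would reach $t$. By induction, $C$ therefore contains at most $c(H_C)/\pi$
terminals like $t$. Summing over the edge-disjoint sets $H_C$ gives (b).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:algo}, buy the resulting junction tree, remove its pairs,
and repeat until no pair remains. This takes at most $k$ iterations and yields a
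feasible solution. Let $k_j$ be the number of pairs left before iteration $j$.
Removing pairs increases neither $\opt$ nor $h$. So by
Theorems~\ref{thm:existence} and~\ref{thm:algo}, the $j$th tree has density at
most $48h^2\cdot18h^2\cdot\opt/k_j$. The total cost is at most
\[
  864h^4\,\opt\sum_j\frac{k_j-k_{j+1}}{k_j}
  \;\le\;864h^4\,\opt\sum_{\ell=1}^k\frac1\ell
  \;=\;O(\log^5k)\cdot\opt.\qedhere
\]
\end{proof}

\begin{remark}[Node Weights]
\label{rem:nodes}
Suppose vertices have costs too. Subdivide each edge and move its cost to the
new vertex. Section~\ref{sec:existence} applies unchanged, as it counts how
often each vertex is used. The proof of Lemma~\ref{lem:rooted} applies when the
cost of the root is left out of $c(F)$, $c(H)$ and all distances. To account for
the root, let \textsc{Junction} also fail whenever a round begins with
$c(r)>\pi|Y|$. Such a round drops fewer than $c(r)/\pi\le c(J)/\pi$ pairs, so
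Lemma~\ref{lem:junction} holds with $12h+2$ in place of $12h$. The ratio remains
$O(\log^5k)$.
\end{remark}

\section{Conclusion}

Of the five logarithmic factors, two come from the existence of a good junction
tree. The depth of \textsc{Reach}, the rounds of \textsc{Junction}, and greedy
covering contribute one each. It would be interesting to know which of these can
be merged. Our analysis compares against an integral optimum, so it does not
answer the question in \cite{CJ25} of whether the cut relaxation of planar DSF
has a polylogarithmic integrality gap. Nor does it cover general minor-closed
families, since both halves of the proof rely on Lemma~\ref{lem:sep}.

\end{document}
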